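\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cac}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\cy}{\mathcal Y}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Entire densities for the $\Phi^4_3$ field]{Entire densities for the $\Phi^4_3$ field in finite and infinite volume}
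\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic quantization, characteristic functional, analytic density, Cameron--Martin shift.}
\subjclass[2020]{60H17, 60H07, 81T08}

\begin{abstract}
We prove that the characteristic function of the $\Phi^4_3$ field, tested against a compactly supported function, is bounded by $C\exp(-c|\la|^{4/3})$. The exponent is optimal. The bound holds for the stochastic quantization equation, uniformly in the volume, the ultraviolet cutoff and the initial condition. It follows that the finite dimensional marginals of the $\Phi^4_3$ measure, on a torus or on $\R^3$, have densities which extend to entire functions of order four. No smallness of the coupling is required. The proof rests on pathwise differentiation of the solution in a complex Cameron--Martin direction.
\end{abstract}

\maketitle

\section{Introduction}

Pathwise methods have provided a solution theory for many singular stochastic PDEs \cite{Ha,CC}. In the case of the $\Phi^4_3$ model they have also led to global bounds \cite{MW,MoW} and to a construction of the Euclidean field on $\R^3$ \cite{GH}. Much less is known about the regularity of the laws obtained in this way. The present article deals with this question. We determine the exponent of decay of the characteristic function of the $\Phi^4_3$ field, and we deduce that its marginal densities are analytic.

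For $L\ge1$, let $\xi$ be a space-time white noise on $\R\times\T_L$, where $\T_L=(\R/L\mathbb Z)^3$. Fix a smooth radial probability density supported in the unit ball of $\R^3$, and let $S_\ep$ be the convolution in space with this density at scale $\ep\le1/8$. The equation under study is
\begin{equation}\label{eq:phi4}
\partial_tu=\Delta u-u^3+(c_\ep+\nu)u+S_\ep\xi,\qquad t>0,\ x\in\T_L .
\end{equation}
Here $\nu\in\R$ is arbitrary, and $c_\ep$ is the usual renormalization constant, which we take from the unit torus (see Proposition \ref{prop:JP}). As $\ep\to0$ the solutions converge to a globally defined Markov process, the dynamical $\Phi^4_3$ model. Its invariant law is the $\Phi^4_3$ measure on $\T_L$ \cite{Ha,CC,MW}. By a $\Phi^4_3$ measure on $\R^3$ we mean any weak limit point of these periodic measures as $L\to\infty$. The scaling $u\mapsto g^{1/2}u(g^2t,gx)$ turns $u^3$ into $gu^3$, so on $\R^3$ all couplings and all masses are included.

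The $\Phi^4_3$ measure is singular with respect to the free field (see \cite{HKN}), and it is not quasi-invariant under smooth shifts (see Hairer's contribution to \cite{AB}). Neither a Gaussian reference measure nor a shift of the field is therefore available for the study of its marginals. Malliavin calculus for singular equations started with \cite{CFG}. For the $\Phi^4_3$ equation on the torus, the existence of densities was proved by Gassiat and Labb\'e \cite{GL} and Sch\"onbauer \cite{Sc} for space-time averages, and by Romito \cite{Ro} at a fixed time. Going from existence to smoothness for singular equations is described as an open problem in \cite{FK}. The tails are better understood, since Hairer and Steele \cite{HS} proved that those of the $\Phi^4_3$ measure are at most $C\exp(-c\la^4)$. We know of no result on the analyticity of these densities, in finite or in infinite volume. Our main estimate is the following.

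\begin{theorem}\label{thm:fourier}
Fix $\nu\in\R$, $A\ge1$ and $T_0>0$. There exist $c,C,\ep_0>0$ with the following property. Let $L\ge1$, $\ep\le\ep_0$ and $T\ge T_0$, and let $u$ solve \eqref{eq:phi4} from an arbitrary continuous initial condition. Let $\vp:\T_L\to\R$ satisfy
\begin{equation}\label{eq:test}
\|\vp\|_{L^2}=1,\qquad \|\vp\|_{C^1}\le A,\qquad \operatorname{supp}\vp\subset B(0,A).
\end{equation}
Then, for all $\la\ge0$,
\begin{align}
\big|E\,e^{i\la\ip{u_T,\vp}}\big|&\le Ce^{-c\la^{4/3}},\label{eq:main}\\
P\big(|\ip{u_T,\vp}|>\la\big)&\le Ce^{-c\la^4}.\label{eq:tail}
\end{align}
\end{theorem}

The new statement is \eqref{eq:main}. Inequality \eqref{eq:tail} is a version of the result of \cite{HS}, which our argument yields in a few lines. Together they give:

\begin{theorem}\label{thm:density}
Let $\phi$ be the dynamical $\Phi^4_3$ model on $\T_L$ at a positive time, or a field distributed according to the $\Phi^4_3$ measure on $\T_L$, or according to any $\Phi^4_3$ measure on $\R^3$. Let $\vp_1,\dots,\vp_d$ be linearly independent, smooth, compactly supported real functions.
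\begin{itemize}
\item[(1)] The vector $(\ip{\phi,\vp_1},\dots,\ip{\phi,\vp_d})$ has a density $\mathsf p$ which extends to an entire function on $\C^d$, and
\begin{equation}\label{eq:entire}
|\mathsf p(z)|\le C\exp\big(-c|\re z|^4+C|\im z|^4\big).
\end{equation}
\item[(2)] There is $M<\infty$ such that $e^{M|\la|^{4/3}}|E\,e^{i\la\ip{\phi,\vp_1}}|$ is unbounded on $\R$. In particular, the exponent in \eqref{eq:main} cannot be improved.
\end{itemize}
\end{theorem}

The bound \eqref{eq:entire} is the one satisfied by $e^{-z^4}$, the density of the model in dimension zero. It implies that each marginal is equivalent to Lebesgue measure and is determined by its restriction to any ball. We use no correlation inequality, expansion or uniqueness of the phase, and the test functions may change sign. On the other hand, we treat neither space-time averages nor test functions with unbounded support.

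Our starting point is the scheme used by Le\'on and Tindel \cite{LT} for Young delay equations. They regard the noise as a fixed path and, following \cite{NS}, differentiate the solution with respect to this path by the implicit function theorem. They estimate the resulting linear equation on time intervals whose length is a negative power of the size of the noise, and they compare the derivative with its explicit leading term. We carry out these steps in a \emph{complex} direction. If the noise has size $r$, we perturb it on $[T-\delta,T]$, with $\delta$ of order $1/r$, by an imaginary Cameron--Martin vector of norm of order $r$. This gives $\ip{u_T,\vp}$ an imaginary part of order $r^{1/2}$. A shift of contour then bounds the characteristic function by $e^{-cr^2}$ at frequencies of order $r^{3/2}$, which is \eqref{eq:main}.

The difficulty is that we may only discard events of probability $e^{-cr^2}$, whereas the local solution theory depends on norms of Wick powers, whose tails are much heavier. We therefore measure the noise differently. By Borell's inequality, used here in the spirit of \cite{CLL}, it is the sum of a good noise and a function of $L^2$ norm at most $r$. The transformation of Jagannath and Perkowski \cite{JP} is applied to the good part only, and the rest is controlled by the cubic damping. The central estimate is Lemma \ref{lem:form}, which shows that the rough potential in the linearized equation is harmless during a time $1/r$. To reach infinite volume, we observe that Borell's inequality only needs a good set of probability $e^{-o(r^2)}$. We can thus ask for bounds of order one throughout a ball of radius $r^{3/5}$, and the influence of the exterior of this ball turns out to be smaller than $e^{-r^2}$.

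Several other ingredients have precedents. Working on a short terminal interval is the method of \cite{FP,DR,Ro}. Lemma \ref{lem:energy} is a complex variant of the estimates of \cite{MW,MoW}, which are independent of the initial and boundary data. The sign of the potential in the linearized equation was used in dimension two in \cite{KT}, and the linearized $\Phi^4_3$ flow at high temperature is studied in \cite{DHYZ}.

The article is organized as follows. Section \ref{sec:reduction} reduces \eqref{eq:phi4} locally to an equation of Young type. Section \ref{sec:young} is deterministic, and contains the estimates for this equation with a complex forcing. Theorems \ref{thm:fourier} and \ref{thm:density} are proved in Section \ref{sec:noise}.

\section{Reduction to a Young equation}\label{sec:reduction}

\subsection{Products of distributions}

We write $\T=\T_1$. On $\T$ we use the $L^p$ norms $\|\cdot\|_p$, the Sobolev spaces $H^s$ and the H\"older--Besov spaces $\cac^s=B^s_{\infty,\infty}$. Throughout the paper,
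$$
\ka=0.01,\qquad \al=\tfrac12+\ka,\qquad \beta=\tfrac12+2\ka .
$$
We need four standard facts (see \cite[Chapter 2]{BCD} for the Littlewood--Paley theory). First,
\begin{equation}\label{eq:product}
\|ZF\|_{\cac^{-s}}\lesssim\|Z\|_{\cac^{-s}}\|F\|_{\cac^{3/4}},\qquad 0<s<3/4 .
\end{equation}
Second, let $0<s<s'$ and write $ZF=\Pi_1+\Pi_2$, where $\Pi_1$ is the paraproduct in which $Z$ carries the high frequencies. Then
\begin{equation}\label{eq:bony}
\|\Pi_1\|_{H^{-s'}}\lesssim\|Z\|_{\cac^{-s}}\|F\|_2,\qquad
\|\Pi_2\|_{2}\lesssim\|Z\|_{\cac^{-s}}\|F\|_{H^{s'}} .
\end{equation}
Third, by cutting $Z$ smoothly at a frequency $N\ge1$ we can write $Z=Z^N+\Delta\Gamma$, with
\begin{equation}\label{eq:split}
\|Z^N\|_\infty+N\|\nabla\Gamma\|_\infty+N^2\|\Gamma\|_\infty\lesssim N^\al\|Z\|_{\cac^{-\al}} .
\end{equation}
In particular,
\begin{equation}\label{eq:dual}
|\ip{Z,F}|\lesssim\|Z\|_{\cac^{-\al}}\big(N^\al\|F\|_1+N^{\al-1}\|\nabla F\|_1\big),\qquad N\ge1 .
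\end{equation}
Finally, if $(\partial_t-\Delta)w=G$ on an interval $I$ of length at most one, with zero initial condition, then Young's convolution inequality for each Fourier mode gives
\begin{equation}\label{eq:maxreg}
\|w\|_{L^2(I;H^{\si+s})}\lesssim|I|^{1-s/2}\|G\|_{L^2(I;H^\si)},\qquad 0\le s\le2 .
\end{equation}

\subsection{Change of unknown}

We realize the noise as $\xi=\partial_t\omega$, where $\omega$ is the canonical process on $\Omega=\{\omega\in C(\R;H^{-2}(\T_L));\,\omega_0=0\}$. For a real $h\in L^2(\R\times\T_L)$, we denote by $\omega+h$ the path with derivative $\xi+h$. Consider \eqref{eq:phi4} with an additional, possibly complex, forcing:
\begin{equation}\label{eq:forced}
\partial_tu=\Delta u-u^3+(c_\ep+\nu)u+S_\ep\xi+f .
\end{equation}
The initial condition is always real, and $f=S_\ep h$ for some complex $h\in L^2$.

For each $\omega\in\Omega$, the function $U=u-S_\ep\omega$ solves a classical semilinear heat equation. It has a unique maximal continuous solution, which at positive times is smooth in $x$ and absolutely continuous in $t$. Real solutions are global by the maximum principle. For complex solutions, Duhamel's formula gives, on bounded time intervals,
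$$
\|U_t\|_\infty\le C+C\int_0^t(t-s)^{-3/4}\big(1+\|U_s\|_4^2\big)\|U_s\|_\infty\,ds,
$$
with $C$ depending on all the data. By the singular Gronwall lemma, \emph{a complex solution can be continued as long as its $L^4$ norm stays bounded}.

Let $\rho>0$ and $\bar u$ be real functions, smooth in space, such that $\rho$ and $\bar u-S_\ep\omega$ are $C^1$ in time. Set
\begin{equation}\label{eq:coeff}
\begin{gathered}
b=2\nabla\rho/\rho,\qquad Z_2=-3\rho\bar u,\qquad Z_1=c_\ep+\nu-3\bar u^2-\rho^{-1}(\partial_t-\Delta)\rho,\\
Z_0=\rho^{-1}\big[(c_\ep+\nu)\bar u-\bar u^3+S_\ep\xi-(\partial_t-\Delta)\bar u\big].
\end{gathered}
\end{equation}
Then $u=\bar u+\rho v$ solves \eqref{eq:forced} if and only if
\begin{equation}\label{eq:young}
\ch v=-\rho^2v^3+Z_2v^2+Z_1v+Z_0+g,\qquad\text{where } \ch=\partial_t-\Delta-b\cdot\nabla,\quad g=f/\rho .
\end{equation}
This is a pointwise identity, so it applies to complex solutions and to solutions defined only in a ball. We shall work with coefficients of the following kind.

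\begin{hypothesis}\label{hyp:coeff}
The real functions $\rho,\bar u,b,Z_0,Z_1,Z_2$ are continuous from $[T-1,T]$ into $C^\infty(\T)$. For a constant $K$ and all $s,t\in[T-1,T]$, they satisfy $K^{-1}\le\rho\le K$, $\|\rho_t-\rho_s\|_\infty\le K|t-s|^{1/4}$ and
$$
\|\rho_t\|_{\cac^{3/4}}+\|b_t\|_{\cac^{-\ka}}+\|\bar u_t\|_{\cac^{-\al}}+\sum_{l=0}^2\|Z_l(t)\|_{\cac^{-\al}}\le K .
$$
\end{hypothesis}

The next result is the only input from the theory of singular equations in the proof of Theorem \ref{thm:fourier}.

\begin{proposition}[Jagannath and Perkowski]\label{prop:JP}
Let $L=1$. There are constants $c_\ep$ and, for each $T$, functions $\rho,\bar u$ depending measurably on $\xi$, with the following property. For any $\eta>0$ there exist $K$ and $\ep_0$, independent of $T$, such that for each $\ep\le\ep_0$ the functions $\rho$, $\bar u$ and \eqref{eq:coeff} satisfy Hypothesis \ref{hyp:coeff} with probability at least $1-\eta$.
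\end{proposition}

Let us explain how this is read from \cite[Section 2 and Appendix]{JP}. Let $X$ be the stationary solution of $(\partial_t-\Delta+1)X=S_\ep\xi$. Let $X^{(2)}$ and $X^{(3)}$ solve the same equation, started at time $T-2$, with the Wick square and the Wick cube of $X$ as right hand sides. One takes $\rho=\exp(-3X^{(2)})$ and $\bar u=X-X^{(3)}+\rho Y$ for an explicit corrector $Y$, and $c_\ep+1$ is the counterterm of \cite{JP}. For $\nu=0$, the following objects converge in probability, uniformly in time: $X,X^{(3)},Z_0,Z_1,Z_2$ in $\cac^{-\al}$; $X^{(2)}$ and $Y$ in $\cac^{1-\ka}$; and the Wick square in $\cac^{-1-\ka}$. Hence $\partial_tX^{(2)}$ is bounded in $\cac^{-1-\ka}$, and interpolation gives the time regularity of $\rho$. A general $\nu$ adds $\nu$ to $Z_1$ and $\nu\bar u/\rho$ to $Z_0$, which is covered by \eqref{eq:product}.

On a large torus we use this transformation in local charts. Let $B_k\subset\T$ be the open ball of radius $k/20$ around the origin, for $1\le k\le5$. Let $B_k(y)\subset\T_L$ be the ball of the same radius around $y$, identified with $B_k$ by translation. We say that $\omega\in\Omega$ is \emph{regular at $y$} if there are functions satisfying Hypothesis \ref{hyp:coeff} for which \eqref{eq:coeff} holds on $[T-1,T]\times B_5(y)$. No compatibility between different charts is required.

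We also fix a maximal $1/40$-separated set $\cy\subset\T_L$. The balls $B_1(y)$, $y\in\cy$, cover $\T_L$, and they carry a partition of unity $(\pi_y)$ which is bounded in $C^1$. A ball of radius $R\ge1$ contains $O(R^3)$ points of $\cy$. These bounds do not depend on $L$.

\section{Young equation with a complex forcing}\label{sec:young}

In this section Hypothesis \ref{hyp:coeff} is in force, constants depend only on $K$ and $A$, and $r$ is a parameter which is large enough in terms of $K$ and $A$. We set $n=\lceil\log r\rceil$, and we consider time intervals
$$
J=[s,s'],\qquad I'=[s-1/r,s'],\qquad I=[s-2/r,s']\subset[T-1,T],\qquad s'-s\le1/r .
$$
Solutions of \eqref{eq:young} are understood to be smooth in space and absolutely continuous in time. No initial or boundary condition is imposed on them, but we make the following assumption.

\begin{hypothesis}\label{hyp:adm}
The complex function $v$ solves \eqref{eq:young} on $I\times B_5$, and
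$$
\|g\|_{L^2(I\times B_5)}\le3Kr,\qquad\sup_{t\in I}\|\im v_t\|_{L^{2n}(B_5)}\le r^{1/2}.
$$
\end{hypothesis}

The rough drift $b$ will be removed by a weight. Let $m$ be the solution on $I\times\T$ of the backward equation
$$
m_t=1-\int_t^{s'}e^{(\tau-t)\Delta}\operatorname{div}(b_\tau m_\tau)\,d\tau .
$$
The operator $e^{t\Delta}$ maps $\cac^{-1-\ka}$ to $\cac^{3/4}$ with norm $O(t^{-0.88})$. By \eqref{eq:product} and a contraction argument,
\begin{equation}\label{eq:m}
\sup_I\|m-1\|_{\cac^{3/4}}\lesssim r^{-1/10}.
\end{equation}
Thus $1/2\le m\le2$, and $mb$ and the $mZ_l$ are bounded in $\cac^{-\al}$. Since $\partial_tm+\Delta m=\operatorname{div}(bm)$, for a function $w$ on $I\times\T$ we have
\begin{equation}\label{eq:weight}
\frac{d}{dt}\ip{m,w}=\ip{m,\ch w}.
\end{equation}
We shall also use that, for a smooth function $\zeta$ of the space variable,
\begin{equation}\label{eq:comm}
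\ch(\zeta w)=\zeta\,\ch w-2\nabla\zeta\cdot\nabla w-w\Delta\zeta-w\,b\cdot\nabla\zeta .
\end{equation}

\subsection{Bounds on the solution}

\begin{lemma}\label{lem:energy}
Under Hypothesis \ref{hyp:adm},
$$
\sup_{t\in I'}\|v_t\|^4_{L^4(B_4)}+\int_{I'}\int_{B_4}\big(|v|^6+(r+|v|^2)|\nabla v|^2\big)\lesssim r^2 .
$$
\end{lemma}

\begin{proof}
Write $v=p+iq$ and $V=(r+|v|^2)^{1/2}$. Choose $\zeta\in C_c^\infty(B_5;[0,1])$ equal to $1$ on $B_4$, and set
$$
\mathcal E=\ip{m,\zeta^6V^4},\qquad\cd=\int\zeta^6\big(V^6+V^2|\nabla v|^2\big).
$$
Note that $\cd\ge1$ and $\mathcal E\lesssim\cd^{2/3}$. The chain rule gives
$$
\ch(V^4)\le4V^2\re(\bar v\,\ch v)-4V^2|\nabla v|^2 .
$$
The cubic term is dissipative up to an error, since
$$
V^2\re(\bar vv^3)=V^2(p^4-q^4)\ge V^6-2V^4(r+q^2)\ge\tfrac12V^6-C(r^3+q^6),
$$
and $\int_{B_5}q^6\le r^3$ by assumption.

We compute $\mathcal E'$ from \eqref{eq:weight} and \eqref{eq:comm}. The forcing contributes at most $C\cd^{1/2}\|g\|_{L^2(B_5)}$. The terms $\nabla\zeta^6\cdot\nabla V^4$ and $V^4\Delta\zeta^6$ contribute at most
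$$
C\int\big(\zeta^5V^3|\nabla v|+\zeta^4V^4\big)\lesssim\cd^{5/6}.
$$
The remaining terms are $\ip{mZ_l,F}$ with $F=4\zeta^6V^2\re(\bar vv^l)$, $l=0,1,2$, and $\ip{mb,F}$ with $F=-V^4\nabla\zeta^6$. In each case H\"older's inequality gives $\|F\|_1\lesssim\cd^{5/6}$ and
$$
\|\nabla F\|_1\lesssim\int\big(\zeta^6V^4|\nabla v|+\zeta^5V^5+\zeta^5V^3|\nabla v|+\zeta^4V^4\big)\lesssim\cd .
$$
We apply \eqref{eq:dual} with a large constant $N$, and then Young's inequality. This yields
\begin{equation}\label{eq:ode}
\mathcal E'+c\cd\le\mathcal S:=C\big(r^3+\|g\|^2_{L^2(B_5)}\big),\qquad\text{with }\int_I\mathcal S\lesssim r^2 .
\end{equation}
Since $\cd\gtrsim\mathcal E^{3/2}$, comparison with a supersolution gives
$$
\mathcal E_t\le C(t-s+2/r)^{-2}+\int_{s-2/r}^t\mathcal S .
$$
Hence $\mathcal E\lesssim r^2$ on $I'$. Integrating \eqref{eq:ode} over $I'$ completes the proof.
\end{proof}

One derivative of $v$ will not be enough for the linearized equation. The next lemma separates the effect of the forcing, which is large but regular, from that of the rough coefficients, which is smaller.

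\begin{lemma}\label{lem:decomp}
Under Hypothesis \ref{hyp:adm}, let $p=\re v$. There are real functions $p_1,p_2$ on $J\times\T$ such that
\begin{equation}\label{eq:decomp}
p=p_1+p_2\ \text{ on }J\times B_3,\qquad\|p_1\|_{L^2(J;H^2)}\lesssim r,\qquad\|p_2\|_{L^2(J;H^{2-\beta})}\lesssim r^\al .
\end{equation}
\end{lemma}

\begin{proof}
All time norms are taken over $I'$. Choose $\zeta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and let $\chi_t=\min(1,1+r(t-s))$. The function $w=\chi\zeta v$ vanishes at time $s-1/r$, and
\begin{align*}
(\partial_t-\Delta)w=b\cdot\nabla w&+\Big\{\chi'\zeta v+\chi\big(\zeta g-\zeta\rho^2v^3-2\nabla\zeta\cdot\nabla v-v\Delta\zeta\big)\Big\}\\
&+\chi\big[Z_2\,\zeta v^2+Z_1\,\zeta v+Z_0\,\zeta-b\cdot v\nabla\zeta\big].
\end{align*}
By Lemma \ref{lem:energy} and $|I'|\le2/r$, the term in braces is $O(r)$ in $L^2L^2$. Each term in square brackets is the product of a distribution bounded in $\cac^{-\al}$ and a function $F$ with $\|F\|_{L^2L^2}\lesssim r^{1/2}$ and $\|F\|_{L^2H^1}\lesssim r$. Thanks to \eqref{eq:bony}, we obtain
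$$
(\partial_t-\Delta)w=G_1+G_2+b\cdot\nabla w,\qquad\|G_1\|_{L^2L^2}\lesssim r,\quad\|G_2\|_{L^2H^{-\beta}}\lesssim r^{1/2}.
$$
Let $W=\|w\|_{L^2H^{1+2\ka}}$, which is finite. Another application of \eqref{eq:bony} gives $\|b\cdot\nabla w\|_{L^2H^{-2\ka}}\lesssim W$.

Write $w=w_1+w_2$, where $w_1$ and $w_2$ solve the heat equation from zero with sources $G_1$ and $G_2+b\cdot\nabla w$. From \eqref{eq:maxreg},
$$
W\lesssim r^{1/2+\ka}+r^{-0.23}(r^{1/2}+W),
$$
so that $W\lesssim r^\al$. Now \eqref{eq:maxreg}, with a gain of two derivatives, shows that $p_l=\re w_l$ satisfy \eqref{eq:decomp}.
\end{proof}

\subsection{Bounds on linear equations}

Let $p$ be any real function on $J\times B_5$, smooth in space, which admits a decomposition \eqref{eq:decomp}. Set
\begin{equation}\label{eq:Lambda}
\Lambda_t=1+r^{-3/2}\|p_1(t)\|_{H^2}+r^{-1-\ka}\|p_2(t)\|_{H^{2-\beta}},\qquad\text{so that}\quad\int_Jr\Lambda_t^2\,dt\lesssim1 .
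\end{equation}

\begin{lemma}\label{lem:form}
For almost every $t\in J$ and every real $\psi\in C_c^\infty(B_3)$,
$$
n\,\big|\ip{m(2Z_2p+Z_1),\psi^2}\big|\le r^{-1/100}\big(\|\nabla\psi\|_2^2+\|p\psi\|_2^2\big)+r\Lambda_t^2\|\psi\|_2^2 .
$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} to $Z=mZ_2$, with $N=r^{9/10}\Lambda_t$. An integration by parts gives
$$
\ip{Z,p\psi^2}=\ip{Z^N,p\psi^2}-2\ip{\nabla\Gamma,p\psi\nabla\psi}-\ell(p_1)-\ell(p_2),\qquad\ell(w):=\ip{\nabla\Gamma,\psi^2\nabla w}.
$$
Put $\Psi=\|\psi\|_2^{1/2}\|\psi\|_{H^1}^{3/2}$. By Sobolev's inequality, $\|\psi\|_4^2+\|\psi\|_3\|\nabla\psi\|_2\lesssim\Psi$. Hence $|\ell(w)|\lesssim N^{\al-1}\|w\|_{H^1}\Psi$. Integrating by parts once more, we also have
$$
|\ell(w)|\le\|\Gamma\|_\infty\big(\|\psi\|_4^2\|\Delta w\|_2+2\|\psi\|_3\|\nabla\psi\|_2\|\nabla w\|_6\big)\lesssim N^{\al-2}\|w\|_{H^2}\Psi .
$$
We use the first bound for the Fourier modes of $w$ above $N$, and the second for the others. This gives $|\ell(w)|\lesssim N^{\al-\si}\|w\|_{H^\si}\Psi$ for $1\le\si\le2$. Therefore
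$$
|\ell(p_1)|+|\ell(p_2)|\lesssim\big(N^{-1.49}r^{1.5}+N^{-0.97}r^{1.01}\big)\Lambda_t\Psi\lesssim r^{1/6}\Lambda_t^{1/2}\Psi .
$$
We estimate $\ip{mZ_1,\psi^2}$ by \eqref{eq:dual}, with the same $N$. With $a=\|p\psi\|_2+\|\psi\|_2$, the quantity to be bounded is then at most
$$
Cn\big(N^\al a\|\psi\|_2+N^{\al-1}a\|\nabla\psi\|_2+r^{1/6}\Lambda_t^{1/2}\Psi\big).
$$
Since $N^{\al-1}\le r^{-0.44}$, Young's inequality bounds this by
$$
r^{-1/100}\big(\|\nabla\psi\|_2^2+\|p\psi\|_2^2\big)+C\big(n^2r^{0.01}N^{2\al}+n^4r^{0.03+2/3}\Lambda_t^2\big)\|\psi\|_2^2 .
$$
Finally $N^{2\al}\le r^{0.92}\Lambda_t^2$ and $n=\lceil\log r\rceil$, so the last coefficient is at most $r\Lambda_t^2$.
\end{proof}

We can now show that the linear equation grows by a bounded factor on $J$. For a smooth function $\zeta\ge0$ we write $\zeta^\sharp=(|\nabla\zeta|^2+\zeta|\nabla^2\zeta|)^{1/2}$.

\begin{proposition}\label{prop:linear}
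Let $p$ satisfy \eqref{eq:decomp}, and let $q$ be a real solution on $J\times B_5$ of
\begin{equation}\label{eq:linear}
\ch q=\big(U-3\rho^2p^2+2Z_2p+Z_1\big)q+\tilde g,
\end{equation}
where the positive part of the function $U$ satisfies $\sup_J\|U_+\|_{L^n(B_3)}\le K^2r$. For $j\in\{1,n\}$ and $0\le\zeta\in C_c^\infty(B_3)$, we have
\begin{equation}\label{eq:linbound}
\sup_J\|\zeta q\|_{2j}\le C\Big(\|\zeta q_s\|_{2j}+\|\zeta\tilde g\|_{L^1(J;L^\infty)}+\sqrt{j/r}\,\sup_J\|\zeta^\sharp q\|_{2j}\Big),
\end{equation}
with $C$ independent of $\zeta$, $j$ and $r$. When $j=1$, the right hand side also bounds $\|\nabla(\zeta q)\|_{L^2(J\times\T)}$.
\end{proposition}

\begin{proof}
Set $w=\zeta q$, $\psi=w^j$, $G=\zeta^\sharp|q|$ and $\mathcal E=\ip{m,w^{2j}}$. From \eqref{eq:weight} and \eqref{eq:comm},
\begin{multline*}
\mathcal E'+(4-2/j)\ip{m,|\nabla\psi|^2}+6j\ip{m\rho^2,p^2\psi^2}\\
=2j\Big[\ip{m(2Z_2p+Z_1),\psi^2}+\ip{mU,\psi^2}+\ip{m\zeta\tilde g,w^{2j-1}}-\mathcal R\Big],
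\end{multline*}
where
$$
\mathcal R=\ip{m,w^{2j-1}(2\nabla\zeta\cdot\nabla q+q\Delta\zeta)}+\ip{mb,w^{2j-1}q\nabla\zeta}.
$$
The left hand side is at least $\mathcal E'+\|\nabla\psi\|_2^2+3K^{-2}\|p\psi\|_2^2$. The first term on the right is handled by Lemma \ref{lem:form}, and we divide the rest of the proof into three steps.

\smallskip\noindent\textit{Step 1: The potential $U$.}
Let $\si=3/(2n)\le1/2$. The inequalities of H\"older, Sobolev and Young give
$$
2j\ip{mU,\psi^2}\le Cjr\|\psi\|_2^{2(1-\si)}\|\psi\|_{H^1}^{2\si}\le\tfrac14\|\psi\|_{H^1}^2+C(Cjr)^{1/(1-\si)}\|\psi\|_2^2 .
$$
By the choice of $n$, the factor $(Cjr)^{\si/(1-\si)}\le(Cnr)^{3/n}$ is bounded. So this term is at most $\frac14\|\nabla\psi\|_2^2+Cjr\mathcal E$.

\smallskip\noindent\textit{Step 2: The cutoff.}
Use the identity $w\nabla q=q\nabla w-q^2\nabla\zeta$, and apply \eqref{eq:dual} with $N=1$ to the term containing $b$. We get
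$$
|\mathcal R|\lesssim\int w^{2j-2}\big(j|\nabla w|G+G^2+w^2\big).
$$
Since $|\nabla\psi|=j|w|^{j-1}|\nabla w|$, it follows that
$$
2j|\mathcal R|\le\tfrac14\|\nabla\psi\|_2^2+Cj^2\|G\|_{2j}^2\,\mathcal E^{1-1/j}+Cj\mathcal E .
$$

\smallskip\noindent\textit{Step 3: Conclusion.}
Collecting these bounds, we find
\begin{equation}\label{eq:linode}
\mathcal E'+\tfrac14\|\nabla\psi\|_2^2\le Cj\Big(r\Lambda^2\mathcal E+\|\zeta\tilde g\|_\infty\,\mathcal E^{1-1/(2j)}+j\|G\|_{2j}^2\,\mathcal E^{1-1/j}\Big).
\end{equation}
For $\eta>0$, the function $e=(\mathcal E+\eta)^{1/j}$ therefore satisfies
$$
e'\le C\big(r\Lambda^2e+\|\zeta\tilde g\|_\infty e^{1/2}+j\|G\|_{2j}^2\big).
$$
By \eqref{eq:Lambda} and Gronwall's lemma,
$$
\sup_Je\lesssim e_s+\|\zeta\tilde g\|_{L^1(J;L^\infty)}\sup_Je^{1/2}+(j/r)\sup_J\|G\|_{2j}^2 .
$$
Young's inequality and the limit $\eta\to0$ give \eqref{eq:linbound}. The gradient bound follows by integrating \eqref{eq:linode} with $j=1$.
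\end{proof}

\begin{remark}\label{rmk:two}
The proposition will be used in two situations.

\noindent\textbf{(1)} If $v=p+iq$ satisfies Hypothesis \ref{hyp:adm}, then \eqref{eq:linear} holds with $U=\rho^2q^2$ and $\tilde g=\im g$.

\noindent\textbf{(2)} If two real solutions $v,\tilde v$ satisfy Hypothesis \ref{hyp:adm} with the same $g$, then \eqref{eq:linear} holds for $p=(v+\tilde v)/2$ and $q=(v-\tilde v)/2$, with $U=-\rho^2q^2$ and $\tilde g=0$.

\noindent In both cases the bound on $U_+$ is satisfied, and \eqref{eq:decomp} follows from Lemma \ref{lem:decomp}.
\end{remark}

\subsection{Complex differentiability of the solution}

We return to the equation on $\T_L$. Let $\vp$ satisfy \eqref{eq:test}. For $\theta\in(0,1)$, set
$$
\delta=\theta/r,\qquad k(t,x)=\delta^{-1/2}\mathbf 1_{[T-\delta,T]}(t)\,\vp(x),
$$
so that $k$ is a unit vector of $L^2(\R\times\T_L)$.

\begin{proposition}\label{prop:complex}
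There exist $\theta,r_0,\ep_0$, depending only on $K$ and $A$, such that the following holds for $r\ge r_0$, $\ep\le\ep_0$ and $T\ge4/r$. Assume that $\omega$ is regular at every $y\in\cy$, and let $h$ be real with $\|h\|_{L^2}\le r$. For $z\in\C$ with $|z|<2r$, let $u^z$ solve \eqref{eq:forced} with $f=S_\ep(h+zk)$, from a fixed real continuous initial condition. Then $u^z$ exists on $[0,T]$, the function $F(z)=\ip{u^z_T,\vp}$ is holomorphic, and
\begin{equation}\label{eq:response}
\big|\im F(z)-\delta^{1/2}\im z\big|\le\tfrac12\,\delta^{1/2}|\im z| .
\end{equation}
\end{proposition}

\begin{proof}
The constants below do not depend on $\theta$. Set $s=T-\delta$ and $Q=\delta^{1/2}|\im z|\le2(\theta r)^{1/2}$. We have $\|f\|_{L^2}\le3r$ and $\|\im f\|_{L^1L^\infty}\le AQ$. In the chart around $y$ we write $u^z=\bar u+\rho v$ and $v=p+iq$, so that $\im u^z=\rho q$.

\smallskip\noindent\textit{Step 1: Existence up to time $T$.}
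The function
$$
M_t=\max_{y\in\cy}\|\im u^z_t\|_{L^{2n}(B_5(y))}
$$
is continuous and vanishes for $t\le s$. Suppose that $u^z$ exists up to a time $s'\in[s,T]$, and that $M\le r^{1/2}/K$ on $J=[s,s']$. Then Hypothesis \ref{hyp:adm} holds in every chart. Apply Proposition \ref{prop:linear} with $j=n$ and a fixed cutoff $\zeta$ equal to $1$ on $B_2$. Each $B_5(y)$ is covered by a bounded number of balls $B_1(y')$, so
$$
\sup_JM\le C\big(Q+\sqrt{n/r}\,\sup_JM\big),\qquad\text{and hence}\qquad\sup_JM\le C_1Q .
$$
We require $2C_1\theta^{1/2}\le1/(2K)$. The assumed bound on $M$ is then improved by a factor of two. Moreover, Lemma \ref{lem:energy} bounds $u^z$ in $L^4(\T_L)$ on $J$, independently of $s'$, so the solution cannot blow up while the bound on $M$ holds. The set of times $s'$ as above is thus open and closed in $[s,T]$, and we may take $s'=T$.

\smallskip\noindent\textit{Step 2: Holomorphy.}
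We argue as in \cite{LT,NS}. The mild form of the equation for $u^z-S_\ep\omega$ reads $\mathcal F(z,u^z-S_\ep\omega)=0$, where $\mathcal F$ is a continuous polynomial map from $\C\times C([0,T]\times\T_L;\C)$ to $C([0,T]\times\T_L;\C)$. Its derivative in the second variable is invertible, since inverting it amounts to solving a linear heat equation with a bounded potential, in mild form. The holomorphic implicit function theorem and the uniqueness of solutions show that $z\mapsto u^z$ is holomorphic.

\smallskip\noindent\textit{Step 3: The leading term.}
Now $J=[T-\delta,T]$. Fix a chart. Step 1, Proposition \ref{prop:linear} with $j=1$, and Lemma \ref{lem:energy} give
\begin{equation}\label{eq:known}
\begin{aligned}
\sup_J\|q\|_{L^2(B_2)}+\|\nabla q\|_{L^2(J\times B_2)}&\lesssim Q,\\
\sup_J\|v\|_{L^4(B_2)}+\|\nabla v\|_{L^2(J\times B_2)}&\lesssim r^{1/2}.
\end{aligned}
\end{equation}
Let $\eta$ be a mollification of $\rho_T\pi_y\vp$ at scale $r^{-1/100}$. It is supported in $B_2$, and
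$$
\|\eta\|_\infty\lesssim1,\qquad\|\eta\|_{C^2}\lesssim r^{1/50},\qquad\|\eta-\rho_T\pi_y\vp\|_\infty\lesssim r^{-1/200}.
$$
Since $m_T=1$ and $q_s=0$, relations \eqref{eq:weight} and \eqref{eq:comm} yield $\ip{q_T,\eta}=A_0+A_1+A_2-A_3$, where
\begin{align*}
A_0&=\int_J\ip{m\eta/\rho,\im f},&A_1&=\int_J\ip{m\eta\rho^2,(q^2-3p^2)q},\\
A_2&=\int_J\ip{m(2Z_2p+Z_1),\eta q},&A_3&=\int_J\ip{m,2\nabla\eta\cdot\nabla q+q\Delta\eta+q\,b\cdot\nabla\eta}.
\end{align*}
By \eqref{eq:known}, $|A_1|\lesssim\delta rQ=\theta Q$. The functions $\eta pq$ and $\eta q$ have norm $O(r^{-1/2}Q)$ in $L^1(J\times\T)$, and their gradients have norm $O(r^{1/50}Q)$. So \eqref{eq:dual} with $N=r^{1/2}$ gives $|A_2|\lesssim r^{-1/5}Q$. With $N=1$ it gives $|A_3|\lesssim r^{1/50}\delta^{1/2}Q\le r^{-1/5}Q$.

By \eqref{eq:m} and the time regularity of $\rho$, we have $\|m\eta/\rho-\pi_y\vp\|_\infty\lesssim r^{-1/200}$ on $J$. Consequently
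\begin{align*}
A_0&=\delta^{1/2}(\im z)\ip{\pi_y\vp,S_\ep\vp}+O(r^{-1/200}Q),\\
\ip{q_T,\eta}&=\im\ip{u^z_T,\pi_y\vp}+O(r^{-1/200}Q).
\end{align*}
We sum over the bounded number of charts which meet the support of $\vp$. Since $\ip{\vp,S_\ep\vp}=1+O(\ep)$, we obtain
$$
\big|\im F(z)-\delta^{1/2}\im z\big|\le C\big(\theta+r^{-1/200}+\ep\big)Q .
$$
This is \eqref{eq:response} once $\theta$ and $\ep_0$ are small and $r_0$ is large.
\end{proof}

\section{The equation driven by white noise}\label{sec:noise}

\subsection{Preliminaries on the Gaussian measure}

We recall two classical results. Let $\mathcal B$ be the closed unit ball of $L^2(\R\times\T_L)$, which is the Cameron--Martin ball and is a compact subset of $\Omega$. Let $\mathcal N$ be the standard normal distribution function. Borell's inequality \cite{Bo} states that, for a compact set $G\subset\Omega$ and $t\ge0$,
\begin{equation}\label{eq:borell}
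P(G+t\mathcal B)\ge\mathcal N\big(\mathcal N^{-1}(P(G))+t\big).
\end{equation}
The second result is the Lov\'asz local lemma \cite[Section 5.1]{AS}. Consider $N$ events, each of which is jointly independent of all the others except at most $D\ge1$ of them. If each has probability at most $1/(e(D+1))$, then with probability at least $(1-1/(D+1))^N\ge2^{-N}$ none of them occurs.

\begin{lemma}\label{lem:good}
There exist $K,\ep_0,r_0$, independent of $L$ and $T$, such that the following holds for $\ep\le\ep_0$ and $r\ge r_0$. Let $\cy'\subset\cy$ have at most $r^{19/10}$ elements. Then there is a compact set $G$ of paths which are regular at every $y\in\cy'$, such that $\Omega_r=G+\frac r2\mathcal B$ satisfies
$$
P(\Omega_r)\ge1-e^{-r^2/32}.
$$
\end{lemma}

\begin{proof}
For $y\in\cy$, restrict $\xi$ in space to the cube of side one centred at $y$, and identify this cube with $\T$. This defines a white noise $\xi^y$ on $\R\times\T$, and almost surely $S_\ep\xi^y=S_\ep\xi$ on $B_5(y)$. Let $E_y$ be the event that the functions associated with $\xi^y$ by Proposition \ref{prop:JP} fail to satisfy Hypothesis \ref{hyp:coeff}. Outside $E_y$ and a null set, $\omega$ is regular at $y$.

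Each cube meets at most $D$ others, where $D$ is an absolute constant, and $E_y$ is independent of the noise outside its cube. Choose $K$ and $\ep_0$ so that $P(E_y)\le1/(e(D+1))$. The local lemma and inner regularity provide a compact set $G$ of paths regular on $\cy'$, with
$$
P(G)\ge2^{-r^{19/10}-1}\ge e^{-r^2/32}\ge\mathcal N(-r/4)
$$
for large $r$. By \eqref{eq:borell}, $P(\Omega_r)\ge\mathcal N(r/4)\ge1-e^{-r^2/32}$.
\end{proof}

\subsection{Decay of the characteristic function}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Fix $K$ as in Lemma \ref{lem:good} and $\theta$ as in Proposition \ref{prop:complex}. It is enough to treat large values of $\la$. In Steps 1 to 3 we define $r$ and $R$ by
$$
\la\delta^{1/2}=r,\quad\text{that is}\quad r=\theta^{1/3}\la^{2/3},\qquad\text{and}\qquad R=r^{3/5}.
$$
To obtain \eqref{eq:main}, it suffices to prove that, for large $r$ and $T\ge5/r$,
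\begin{equation}\label{eq:goal}
\big|E\,e^{i\la\ip{u_T,\vp}}\big|\le Ce^{-r^2/32}.
\end{equation}

\smallskip\noindent\textit{Step 1: The case $L\le R$.}
Here we only assume $T\ge4/r$. The set $\cy$ has $O(r^{9/5})$ elements, so Lemma \ref{lem:good} applies with $\cy'=\cy$. The variable $X=\xi(k)$ is standard normal and is independent of $\omega'=\omega-Xk$. If $\omega\in\Omega_r$ and $|X|\le r/2$, then $\omega'\in G+r\mathcal B$. Hence
$$
P(\omega'\notin G+r\mathcal B)\le3e^{-r^2/32}.
$$
Fix $\omega'\in G+r\mathcal B$, and let $F(x)$ be the value of $\ip{u_T,\vp}$ for the noise $\omega'+xk$. By Proposition \ref{prop:complex}, $F$ extends holomorphically to $\{|z|<2r\}$ and satisfies \eqref{eq:response}. We have
$$
E\big[e^{i\la\ip{u_T,\vp}}\,\big|\,\omega'\big]=\frac1{\sqrt{2\pi}}\int_{-r}^re^{i\la F(x)-x^2/2}\,dx+O(e^{-r^2/2}).
$$
Replace $[-r,r]$ by the three other sides of the rectangle $[-r,r]+i[0,r/2]$. In this rectangle $\la\im F(z)\ge\frac r2\im z$, so the modulus of the integrand is at most
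$$
\exp\big(-\tfrac r2\im z+\tfrac12(\im z)^2-\tfrac12(\re z)^2\big).
$$
This equals $e^{-r^2/8-(\re z)^2/2}$ on the upper side, and it is at most $e^{-r^2/2}$ on the vertical sides. Thus \eqref{eq:goal} holds, uniformly in the initial condition.

\smallskip\noindent\textit{Step 2: An auxiliary solution when $L>R$.}
Restrict $\xi$ to the cube of side $R$ centred at the origin, and regard the result as a white noise $\tilde\xi$ on $\R\times\T_R$. Let $t_1=T-4/r$, and choose $\chi\in C_c^\infty(B(0,R/2))$ equal to $1$ on $B(0,R/3)$. Let $\tilde u$ solve \eqref{eq:phi4} on $[t_1,T]\times\T_R$, with noise $\tilde\xi$ and $\tilde u_{t_1}=\chi u_{t_1}$. Conditionally on the noise before $t_1$, Step 1 applies to $\tilde u$. So \eqref{eq:goal} holds for $\tilde u_T$.

For $t<t_1$, set $\tilde u=u$ on $B(0,R/3)$. Almost surely, $u$ and $\tilde u$ then solve the same equation on $(0,T]\times B(0,R/3)$. Let $\Omega_r$ be given by Lemma \ref{lem:good} with $\cy'=\cy\cap B(0,R/4)$. We claim that
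\begin{equation}\label{eq:compare}
|\ip{u_T-\tilde u_T,\vp}|\le e^{-r^2}\quad\text{almost surely on }\Omega_r .
\end{equation}
Granting this, the two characteristic functions differ by at most $\la e^{-r^2}+2e^{-r^2/32}$, and \eqref{eq:goal} follows.

\smallskip\noindent\textit{Step 3: Proof of \eqref{eq:compare}.}
On $\Omega_r$, in the chart around any $y\in\cy'$, the functions $u$ and $\tilde u$ give two real solutions of \eqref{eq:young} with the same forcing, whose $L^2$ norm is at most $Kr$. We use the results of Section \ref{sec:young} \emph{with $r^3$ in place of $r$}. Hypothesis \ref{hyp:adm} then holds for every $J=[s,s']\subset[t_1,T]$ of length at most $r^{-3}$. In particular, Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:crude}
\|u_t-\tilde u_t\|_{L^2(B_4(y))}\lesssim r^{3/2},\qquad y\in\cy',\ t\in[t_1,T].
\end{equation}
Set $\mu=r^{29/20}$, $\varpi(x)=\exp(-\mu\sqrt{1+|x|^2})$ and
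$$
M_t=r^{3/2}e^{-\mu R/6}+\max_{y\in\cy,\ |y|\le R/5}\|\varpi\,(u_t-\tilde u_t)\|_{L^2(B_1(y))}.
$$
For $|y|\le R/5$, the ball $B_3(y)$ is covered by a bounded number of balls $B_1(y')$ with $y'\in\cy'$. On those with $|y'|>R/5$ we use \eqref{eq:crude} and $\varpi\le e^{-\mu R/6}$. It follows that
$$
\|\varpi\,(u_t-\tilde u_t)\|_{L^2(B_3(y))}\lesssim M_t .
$$
Apply Proposition \ref{prop:linear} as in Remark \ref{rmk:two}(2), with $j=1$ and $\zeta=\zeta_0\varpi$, where $\zeta_0\in C_c^\infty(B_3;[0,1])$ is fixed and equals $1$ on $B_2$. Since $\zeta^\sharp\lesssim\mu\varpi$ and $\mu r^{-3/2}=r^{-1/20}$, we get
$$
\sup_JM\le CM_s+Cr^{-1/20}\sup_JM,\qquad\text{and hence}\qquad\sup_JM\le2CM_s .
$$
The interval $[t_1,T]$ is a union of $\lceil4r^2\rceil$ such intervals, and $M_{t_1}=r^{3/2}e^{-\mu R/6}$. On the support of $\vp$ we have $\varpi\ge e^{-\mu(1+A)}$. Therefore
$$
|\ip{u_T-\tilde u_T,\vp}|\lesssim r^{3/2}\exp\big(\mu(1+A)+Cr^2-\mu R/6\big).
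$$
As $\mu R=r^{41/20}$, this proves \eqref{eq:compare} for large $r$. The proof of \eqref{eq:main} is complete.

\smallskip\noindent\textit{Step 4: Tails.}
Let now $r\ge4/T_0$ be any large number, and let $\cy'$ consist of the $y$ for which $B_1(y)$ meets the support of $\vp$. On $\Omega_r$ we have $\ip{u_T,\vp}=\sum_{y\in\cy'}\ip{\bar u_T+\rho_Tv_T,\pi_y\vp}$, each term being written in its own chart. By \eqref{eq:dual} and Lemma \ref{lem:energy}, this is $O(r^{1/2})$. Thus $P(|\ip{u_T,\vp}|>Cr^{1/2})\le e^{-r^2/32}$, which gives \eqref{eq:tail}.
\end{proof}

\subsection{Analyticity of the density}

What remains is classical Fourier analysis. Part (1) says that $\mathsf p$ lies in one of the spaces of Gelfand and Shilov \cite{GS}, and part (2) is an instance of Morgan's uncertainty principle \cite{Mo}. We include the short proofs.

\begin{proof}[Proof of Theorem \ref{thm:density}]
The set of laws on $\R$ which satisfy \eqref{eq:main} and \eqref{eq:tail} with given constants is closed under mixtures and weak limits. We let $\ep\to0$, then average the initial condition over the invariant measure, and then let $L\to\infty$. This shows that both bounds hold for each of the fields $\phi$ in the statement. By linear independence, all the combinations of $\vp_1,\dots,\vp_d$ with unit $L^2$ norm satisfy \eqref{eq:test} with a common $A$. Hence $F=(\ip{\phi,\vp_l})_{l\le d}$ satisfies
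\begin{equation}\label{eq:both}
|E\,e^{i\la\cdot F}|\le Ce^{-c|\la|^{4/3}}\quad(\la\in\R^d),\qquad P(|F|>t)\le Ce^{-ct^4}.
\end{equation}

\smallskip\noindent\textit{Step 1: Proof of (1).}
By Fourier inversion, $F$ has the density
$$
\mathsf p(z)=(2\pi)^{-d}\int_{\R^d}e^{-i\la\cdot z}\,E\,e^{i\la\cdot F}\,d\la .
$$
This function is entire, and Young's inequality gives
\begin{equation}\label{eq:growth}
|\mathsf p(z)|\le Ce^{C|\im z|^4}.
\end{equation}
On $\R^d$ it is nonnegative, bounded and Lipschitz, so $\mathsf p(x)^{d+1}\lesssim P(|F-x|\le1)$. By \eqref{eq:both}, $\mathsf p(x)\le Ce^{-c|x|^4}$.

Let $z=x+ix'$ with $x'\neq0$, and let $\tau\in(0,1/4)$ be a constant to be chosen. If $|x'|>\tau|x|$, then \eqref{eq:entire} follows from \eqref{eq:growth}. Otherwise, consider the subharmonic function $w\mapsto\log|\mathsf p(x+wx'/|x'|)|$ on the upper half-disc of radius $2\tau|x|$. It is at most $C-c|x|^4$ on the diameter, and at most $C+C\tau^4|x|^4$ on the arc. The harmonic measure of the diameter, seen from $i|x'|$, is bounded below by an absolute constant. For small $\tau$ we obtain $\log|\mathsf p(z)|\le C-c'|x|^4$, which proves \eqref{eq:entire}.

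\smallskip\noindent\textit{Step 2: Proof of (2).}
Take $d=1$, and suppose that $e^{M|\la|^{4/3}}|E\,e^{i\la F}|$ is bounded. Then $|\mathsf p(z)|\le C_M\exp(CM^{-3}|z|^4)$, with an absolute constant $C$. On the other hand, \eqref{eq:entire} gives $|\mathsf p(z)|\le Ce^{-c|z|^4}$ in a fixed sector around the real axis. If $M$ is large, the mean of $\log|\mathsf p|$ over the circle $|z|=t$ therefore tends to $-\infty$ as $t\to\infty$. This is impossible, because $\mathsf p$ is a nonzero entire function, so that these means are finite and nondecreasing.
\end{proof}

\end{document}
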